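\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rems}[para]{\bf Remarks}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fqb}{\overline{\mathbb F}_q}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\tD}{\widetilde D}
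\newcommand{\tE}{\widetilde E}
\newcommand{\vpi}{\varpi}
\newcommand{\vp}{\varphi}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\id}{{\rm id}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\Pf}{{\it Proof. }}
\begin{document}

\title{Lifting the Field of Norms of the Lubin-Tate Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Qp$. We consider the tower of fields which Carter and Strauch attach to the deformation spaces of a formal $\cO_F$-module of height $h$. We prove, for all $F$ and $h$, that its field of norms lifts to characteristic zero together with Frobenius and the Galois action. For $F=\Qp$ the lift is unique. We also prove that the tower is not a Kummer tower for any $h\ge 2$ and any $p$. This answers both questions left open by Carter and Strauch. The resulting $(\vp,\Gamma)$-modules are overconvergent for all $F$-analytic representations, and they are overconvergent for all representations if and only if $F=\Qp$.
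\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

The subject of this paper is the tower of complete discretely valued fields
\[K_0\subseteq K_1\subseteq K_2\subseteq\cdots\subseteq K_\infty=\textstyle\bigcup_nK_n\]
which A. Carter and M. Strauch \cite{CS} obtain from the torsion points of the universal deformation of a one-dimensional formal $\cO$-module of height $h$. Here $\cO$ is the ring of integers of a finite extension $F$ of $\Qp$, with uniformizer $\pi$ and residue field $\Fq$. Put $d=h-1$, and write $A_n$ and $k_n$ for the ring of integers and the residue field of $K_n$. Then $\Gamma=\Gal(K_\infty|K_0)$ is $\cO^\times\ltimes\cO^d$, the element $\pi$ is a uniformizer of $K_0$, and $[k_0:k_0^p]=p^d$.

The main theorem of \cite{CS} says that, for $F=\Qp$, this tower is strictly deeply ramified in the sense of A.J. Scholl \cite{Scholl}. It therefore has a field of norms $E$. Carter and Strauch ask whether $E$ has a {\it lift}. By this we mean a complete discrete valuation ring over $\cO$, with uniformizer $\pi$ and residue field $E$, together with commuting $\cO$-algebra lifts of the $q$-power map and of the action of $\Gamma$. For $h=1$ such lifts are classical \cite{Fontaine,KR}. Our first result settles the question in general.

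\begin{thm}\label{result1} Let $F$ and $h$ be arbitrary.

{\rm (i)} The tower $K_\bullet$ can be refined to a strictly deeply ramified tower. Its field of norms has ring of integers $\cO_E=\varprojlim_{x\mapsto x^q}A_n/\pi\simeq k_0[[T]]$.

{\rm (ii)} The ring $\bA^+=A_0[[T]]$ carries an endomorphism $\vp$ and a continuous action of $\Gamma$ which commute, and which lift the $q$-power map and the Galois action on $\cO_E$. Hence the $\pi$-adic completion $\bA$ of $\bA^+[1/T]$ is a lift of $E$.

{\rm (iii)} If $F=\Qp$, every lift of $E$ is isomorphic to $\bA$.
\end{thm}

The field $K_0$ is the completion of an infinite unramified extension of the completed fraction field $K'_0$ of the deformation ring (for $h=1$ the two fields agree). We show that the action on $\bA^+$ extends to the Galois group of the torsion points over $K'_0$, which is a parabolic subgroup $P$ of $\GL_h(\cO)$.

\begin{cor}\label{result2} Continuous representations of $\Gal(\overline{K_0}|K_0)$ on finitely generated $\cO$-modules are equivalent to \'etale $(\vp,\Gamma)$-modules over $\bA$. Those of $\Gal(\overline{K'_0}|K'_0)$ are equivalent to \'etale $(\vp,P)$-modules over $\bA$.
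\end{cor}

Scholl \cite[2.3]{Scholl} constructs lifts for Kummer towers, which are generated by $\mu_{p^\infty}$ and the $p$-power roots of $d$ elements of the base field. For this reason Carter and Strauch also ask whether $K_\bullet$ is a Kummer tower. For $F=\Qp$ and $h=2$ they show that each $K_n|K_0$ is a Kummer extension. If moreover $p>3$, they show that no Kummer generator of the whole tower is algebraic over $K'_0$ \cite[1.1.3]{CS}. We remove all of these restrictions.

\begin{thm}\label{result3}
{\rm (i)} Let $F=\Qp$. For every $n$ there are $t_{n,1},\dots,t_{n,d}\in A_0^\times$ with $K_n=K_0(\mu_{p^n},t_{n,1}^{1/p^n},\dots,t_{n,d}^{1/p^n})$.

{\rm (ii)} Let $F$ be arbitrary and let $M$ be a finite extension of $K_\infty$. If $t\in M^\times$ is a $p^n$-th power in $M$ for all $n$, then $t$ is a root of unity. In particular, for $h\ge2$ the tower $K_\bullet$ is not a Kummer tower, even after a finite extension of $K_0$.
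\end{thm}

Our last result concerns overconvergence, which is defined in \ref{def_oc}. As in \cite{Berger16}, a representation $V$ is called {\it $F$-analytic} if $C\otimes_{\tau,\cO}V$ is a trivial semilinear representation for every embedding $\tau\ne\id$ of $F$ into the completed algebraic closure $C$ of $K_0$.

\begin{thm}\label{result4} Consider continuous representations of $\Gal(\overline{K_0}|K_0)$ on free $\cO$-modules of finite rank.

{\rm (i)} If $F=\Qp$, all of them are overconvergent.

{\rm (ii)} If $F\ne\Qp$, all $F$-analytic ones are overconvergent.

{\rm (iii)} If $F\neq\Qp$, there is one of rank two which is not overconvergent.
\end{thm}

The lift comes from the connected-\'etale sequence of the universal deformation over $A_0$. This sequence gives a tower of torsors whose completed limit is the ring of Witt vectors of $k_0^\perf$. The Frobenius of that ring identifies each torsor with the base. As a result, every $A_n$ is a quotient of the single ring $A_0[[T]]$, and the Galois actions on these quotients fit together. The main step towards \ref{result4} is Theorem \ref{reduction}, which says that overconvergence can be tested on a tower of height one with perfect residue field.

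\begin{rems}
(i) The maps $\sigma$ and $\alpha$ of \ref{sigma_alpha} are the counterparts, for $A_0$, of two known structures on ordinary Igusa towers. One is the canonical Frobenius of Serre-Tate theory \cite{Katz}. The other is the formal group action of Gouv\^ea \cite{Gouvea}, Liu-Zhang-Zhang \cite{LZZ} and Howe \cite{Howe}. We construct what we need directly. Howe also shows that Katz's Igusa tower has no global Serre-Tate coordinate, a statement close in spirit to \ref{result3} (ii).

(ii) Over finite residue fields the situation is quite different. Berger \cite{Berger14} shows that a lift of finite height forces the Galois group to be abelian. Yuan \cite{Yuan} shows that there is no lift for $\Qp(\mu_{p^\infty},p^{1/p^\infty})$. Kohlhaase \cite{Kohlhaase} studies the Lubin-Tate tower over $K'_0$ by means of its compositum with a Kummer tower.

(iii) Overconvergence for Kummer towers is due to Andreatta and Brinon \cite{AB}. Kedlaya and Liu \cite[0.4]{KL} propose looking for such a theorem for Lubin-Tate towers. Theorem \ref{result4} provides one for the fields $K_n$, and makes no claim about affinoids in the generic fiber of the deformation space. Its proof uses the theorem of Cherbonnier and Colmez \cite{CC}. For height one over a finite residue field, (ii) and (iii) are due to Berger \cite{Berger16} and to Fourquaux and Xie \cite{FX}, respectively. Section \ref{sec_analytic} follows Berger's argument.
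\end{rems}

\section{The tower of fields $K_\bullet$ and its torsors}

\subsection{Deformations and level structures}

\begin{para}{\it The group $L$.} Let $L$ be the Lubin-Tate formal $\cO$-module with $[\pi](T)=\pi T+T^q$. If $F=\Qp$ we take instead $\pi=p$ and $[p](T)=(1+T)^p-1$. For $n\ge1$ the polynomial $Q_n=[\pi^n](T)/[\pi^{n-1}](T)$ is Eisenstein of degree $(q-1)q^{n-1}$.
\end{para}

\begin{para}\label{witt}{\it Witt vectors.} For a perfect $\Fq$-algebra $R$, let $W_\cO(R)$ be the $\pi$-torsion-free, $\pi$-adically complete $\cO$-algebra with reduction $R$. We use two standard facts.

(a) Two $\cO$-algebra maps from $W_\cO(R)$ to a $\pi$-adically complete $\cO$-algebra are equal if they agree modulo $\pi$. Indeed, they agree modulo $\pi^{n+1}$ on $[x]=[x^{1/q^n}]^{q^n}$.

(b) Let $S$ be a $\pi$-torsion-free, $\pi$-adically complete $\cO$-algebra with $S/\pi$ reduced, and let $\vp$ be an $\cO$-algebra lift of the $q$-power map. The completed direct limit of $S$ along $\vp$ is $W_\cO((S/\pi)^\perf)$. So $S$ embeds $\vp$-equivariantly in this ring, functorially in $(S,\vp)$.
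\end{para}

\begin{para}{\it The fields $K'_n$ and $K_n$.} Let $X$ be the universal deformation of a one-dimensional formal $\cO$-module of height $h$ over $\Fqb$. It is defined over $R_0\simeq W_\cO(\Fqb)[[u_1,\dots,u_d]]$. Let $R_n$ be the ring classifying Drinfeld level-$n$ structures on $X$ \cite{Drinfeld}, and $\lambda_n$ the universal one. Put $Y_{n,i}=\lambda_n(\pi^{-n}e_i)$, where $e_1,\dots,e_h$ is the standard basis of $\cO^h$.

The element $Y_{n,1}$ is prime in $R_n$. Let $K'_n$ be the fraction field of the completed localization of $R_n$ at $(Y_{n,1})$, and $K'_\infty=\bigcup_nK'_n$. The residue field of $K'_0$ is $k'_0=\Frac(\Fqb[[u_1,\dots,u_d]])$. The field $K_0$ is the completion of the largest unramified subextension of $K'_\infty|K'_0$, and $K_n=K'_nK_0$. Thus $K'_\infty$ is dense in $K_\infty$, and $P=\Gal(K'_\infty|K'_0)$ acts on each $K_n$ by continuity.
\end{para}

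The following facts are proved, for every $\cO$, in \cite[2.2.3, 2.2.7, 2.2.10, 2.2.13]{CS}.

\begin{prop}\label{facts}
{\rm (i)} The Galois group of $\bigcup_n\Frac(R_n)$ over $\Frac(R_0)$ is $\GL_h(\cO)$, acting by $g(\lambda_n(x))=\lambda_n(gx)$. The polynomial $Q_n$ splits over $R_n$.

{\rm (ii)} $Y_{1,1}$ divides $\lambda_1(x)$ if and only if $x$ is a multiple of $\pi^{-1}e_1$.

{\rm (iii)} $P$ is the stabilizer of $\cO e_1$. Its inertia subgroup is
\[\Gamma=\Gal(K_\infty|K_0)=\left\{\gamma_{a,b}=\begin{pmatrix}a&b\\0&1_d\end{pmatrix}\ \middle|\ a\in\cO^\times,\ b\in\cO^d\right\},\]
and $\Gal(k_0|k'_0)=P/\Gamma=\GL_d(\cO)$. The group $\Gamma_n=\Gal(K_\infty|K_n)$ is the kernel of reduction modulo $\pi^n$ on $\Gamma$.

{\rm (iv)} The extension $k_n|k_0$ is purely inseparable of degree $q^{nd}$, and it is generated by the images of $Y_{n,2},\dots,Y_{n,h}$. \qed
\end{prop}

We put $G'=\Gal(\overline{K'_0}|K'_0)$ and $H=\ker(G'\to P)$. We identify $G=\Gal(\overline{K_0}|K_0)$ with the inverse image of $\Gamma$ in $G'$. All three groups act on $C$.

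\subsection{The torsors $\cY_n$}

Pull the $p$-divisible group of $X$ back to $A_0$, and let
\[0\to X^0\to X[\pi^\infty]_{A_0}\to X^{\rm et}\to0\]
be its connected-\'etale sequence. The points of $X^0$ are those which reduce to zero. By \ref{facts} (ii), $X^0$ is thus a formal $\cO$-module of height one, and $X^0[\pi^n](A_n)$ is generated by $Y_{n,1}$.

\begin{lemma}\label{connected} There is an $\cO$-linear isomorphism $X^0\simeq L[\pi^\infty]$ over $A_0$.
\end{lemma}

\Pf Formal $\cO$-modules of height one become isomorphic over the completed strict henselization of $A_0$, cf.\ \cite[1.7, 4.2]{Drinfeld}. So the characters $G\to\cO^\times$ of the two Tate modules agree on inertia. Both factor through $\Gamma$, by \ref{facts} (i), and inertia maps onto $\Gamma$. Hence the characters are equal, and we conclude by Tate's full faithfulness theorem \cite[Thm.~4]{Tate}. \qed

\begin{para}\label{torsors} Fix such an isomorphism, and let $\vpi_n\in L[\pi^n](A_n)$ correspond to $Y_{n,1}$. For $n\geq 1$ it is a root of $Q_n$, and $[\pi](\vpi_{n+1})=\vpi_n$. By \ref{facts} (i) there is a character $\chi:\GL_h(\cO)\to\cO^\times$ with $g(\vpi_n)=[\chi(g)](\vpi_n)$. We have $\chi(\gamma_{a,b})=a$. Conjugating $\gamma_{a,0}$ by permutation matrices, we see that $\chi=\det$ on diagonal matrices.

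The images of $Y_{n,2},\dots,Y_{n,h}$ in $X^{\rm et}[\pi^n]$ are fixed by $\Gamma$, so they are $A_0$-points. Let $\cY_n=\Spec(B_n)$ be the product over $A_0$ of the fibers of $X[\pi^n]\to X^{\rm et}[\pi^n]$ above these $d$ points. It is a torsor under $L[\pi^n]^d$, and $B_0=A_0$. Multiplication by $\pi$ gives maps $\cY_{n+1}\to\cY_n$ which are equivariant for $[\pi]:L[\pi^{n+1}]^d\to L[\pi^n]^d$. Hence $\cY_l\to\cY_n$ is a torsor under $L[\pi^{l-n}]^d$ for $l\ge n$. The points $y_n=(Y_{n,2},\dots,Y_{n,h})\in\cY_n(A_n)$ are compatible, and
\[\gamma_{a,b}(y_n)=\big([b_1](\vpi_n),\dots,[b_d](\vpi_n)\big)\cdot y_n\;.\]
\end{para}

\begin{prop}\label{structure} For $n\geq 1$ the point $y_n$ identifies $B_n$ with a subring of $A_n$. This subring is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k_n=k_0^{1/q^n}$. Moreover $A_n=B_n[\vpi_n]\simeq B_n[T]/(Q_n)$, and $B_n$ is the ring of invariants of $\{\gamma_{a,0}\}$ in $A_n$.
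\end{prop}

\Pf The image of $B_n$ contains $Y_{n,2},\dots,Y_{n,h}$, so $B_n/\pi\to k_n$ is surjective. Both sides have dimension $q^{nd}$ over $k_0$, so the map is bijective. Hence $B_n$ is a complete discrete valuation ring with uniformizer $\pi$. As $Q_n$ is Eisenstein over $B_n$, the ring $B_n[T]/(Q_n)$ is a discrete valuation ring of rank $[K_n:K_0]$ over $A_0$. Its map to $A_n$ is therefore an isomorphism. The $\gamma_{a,0}$ fix $y_n$ and permute the roots of $Q_n$ transitively, which gives the last assertion.

Modulo $\pi$ we have $[\pi^n](T)=T^{q^n}$. So the $q^n$-th power of any element of $B_n/\pi$ is invariant under $L[\pi^n]^d$, and $k_n\subseteq k_0^{1/q^n}$. Since $k_0|k'_0$ is separable algebraic, $u_1,\dots,u_d$ is a $p$-basis of $k_0$. Comparing degrees gives equality. \qed

\section{The field of norms and its lift}

\subsection{Strict deep ramification}

Consider a tower $M_\bullet$ of complete discretely valued fields of mixed characteristic whose residue fields have $p$-bases with $d$ elements. It is {\it strictly deeply ramified} \cite[1.3]{Scholl} if there is an element $\xi$ of the tower, with $0<v_p(\xi)\le1$, such that for all large $m$ we have $[M_{m+1}:M_m]=p^{d+1}$ and $\Omega_{\cO_{M_{m+1}}/\cO_{M_m}}$ surjects onto $(\cO_{M_{m+1}}/\xi)^{d+1}$.

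\begin{prop}\label{sdr} After inserting intermediate fields, $K_\bullet$ is strictly deeply ramified.
\end{prop}

\Pf Let $n\ge1$ and $q=p^f$. By \ref{structure}, $A_n=B_n\otimes_\cO\cO[\vpi_n]$. Also $\cO[\vpi_{n+1}]=\cO[\vpi_n][T]/([\pi](T)-\vpi_n)$. So $\Spec(A_{n+1})\to\Spec(A_n)$ is a torsor under $L[\pi]^h$.

Over $\cO[\vpi_1]$, schematic closure gives finite flat subgroups $0=N_0\subset\dots\subset N_f=L[\pi]$ with successive quotients of order $p$. The invariants of $N_j^h$ in $A_{n+1}$ can be detected after inverting $\pi$. They therefore form the ring of integers of a field between $K_n$ and $K_{n+1}$. Each of the resulting $f$ steps is a torsor under some $(N_j/N_{j-1})^h$. It has degree $p^h$, and its module of differentials is the base change of the sum of $h$ copies of the cotangent module of $N_j/N_{j-1}$ at the origin. This group is connected and nontrivial, so its cotangent module surjects onto $\cO[\vpi_1]/(\vpi_1)$. We may take $\xi=\vpi_1$. \qed

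\subsection{Construction of the lift}

Let $\kappa=k_0^\perf$. By \ref{structure}, the $\pi$-adic completion of $\bigcup_nB_n$ is $W=W_\cO(\kappa)$. Let $\sigma$ be the automorphism of $W$ which lifts the $q$-power map. Write
\[\Lambda_n=\cO[Z_1,\dots,Z_d]/([\pi^n](Z_1),\dots,[\pi^n](Z_d))\]
for the ring of $L[\pi^n]^d$, and $\beta_n:B_n\to B_n\otimes_\cO\Lambda_n$ for the coaction on $\cY_n$.

\begin{prop}\label{sigma_alpha}
{\rm (i)} $\sigma(B_{n+1})=B_n$ for all $n\ge0$. In particular $\sigma(A_0)\subseteq A_0$.

{\rm (ii)} There is an $\cO$-algebra map $\alpha:A_0\to A_0[[Z_1,\dots,Z_d]]$ whose composition with the projection to $A_0\otimes_\cO\Lambda_n$ is $\alpha_n=(\sigma^n\otimes1)\circ\beta_n\circ\sigma^{-n}$ for every $n\ge0$.
\end{prop}

\Pf Let $\Lambda$ be the union of the $\Lambda_n$ along the faithfully flat maps $Z_i\mapsto[\pi](Z_i)$. The $\beta_n$ are compatible and give $\beta:W\to W\widehat\otimes_\cO\Lambda$. The projections $r:\Lambda_{n+1}\to\Lambda_n$, $Z_i\mapsto Z_i$, define an endomorphism $r$ of $\Lambda$. As an endomorphism of the subring $\Lambda_n$ it is $Z_i\mapsto[\pi](Z_i)$, so $r$ lifts the $q$-power map. Thus $\beta\circ\sigma$ and $(\sigma\otimes r)\circ\beta$ both reduce to $x\mapsto\beta(x)^q$. By \ref{witt} (a),
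\[\beta\circ\sigma=(\sigma\otimes r)\circ\beta\;.\tag{$*$}\]

(i) Let $x\in\sigma(B_{n+1})$. By $(*)$ we have $\beta(x)\in W\otimes\Lambda_n$. Fix $m$. The class of $x$ modulo $\pi^m$ lies in $B_l/\pi^m$ for some $l\ge n$. It is invariant under $L[\pi^{l-n}]^d$, because elements of $\Lambda_n$ are constant on this subgroup. So it lies in $B_n/\pi^m$. As $B_n$ is closed in $W$, we get $x\in B_n$. Finally, $\sigma:B_{n+1}\to B_n$ is surjective, because $k_{n+1}^q=k_n$.

(ii) By (i) the maps $\alpha_n$ are defined, and $(*)$ gives $(1\otimes r)\circ\alpha_{n+1}=\alpha_n$. The inverse limit of the rings $A_0\otimes\Lambda_n$ along $r$ is $A_0[[Z_1,\dots,Z_d]]$. \qed

\begin{para}{\it The ring $\bA^+$.} Let $\bA^+=A_0[[T]]$. The group $P$ is the semidirect product of $\Gamma$ and the group of matrices $g=\diag(1,g')$ with $g'\in\GL_d(\cO)$. For $x=\sum_ix_iT^i\in\bA^+$ put
\begin{align*}
\vp(x)&=\textstyle\sum_i\sigma(x_i)\,[\pi](T)^i\;,\\
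\gamma_{a,b}(x)&=\textstyle\sum_i\alpha(x_i)\big([b_1](T),\dots,[b_d](T)\big)\,[a](T)^i\;,\\
g(x)&=\textstyle\sum_ig(x_i)\,[\chi(g)](T)^i\;,\\
\theta_n(x)&=\textstyle\sum_i\sigma^{-n}(x_i)\,\vpi_n^i\ \in A_n\qquad(n\ge1)\;.
\end{align*}
All four maps are $\cO$-algebra homomorphisms.
\end{para}

\begin{thm}\label{lift}
{\rm (i)} $\theta_n$ induces an isomorphism $\bA^+/(Q_n)\simeq A_n$, and $\theta_{n+1}\circ\vp=\theta_n$.

{\rm (ii)} The formulas above define an action of $P$ on $\bA^+$. It is continuous for the $(\pi,T)$-adic topology, it commutes with $\vp$, and every $\theta_n$ is equivariant.

{\rm (iii)} The $q$-power map sends $A_{n+1}/\pi$ onto $A_n/\pi$, and the $\theta_n$ induce a $P$-equivariant isomorphism $\bA^+/\pi=k_0[[T]]\simeq\varprojlim_nA_n/\pi$.
\end{thm}

\Pf (i) This follows from \ref{structure}, \ref{sigma_alpha} (i) and $[\pi](\vpi_{n+1})=\vpi_n$.

(ii) It suffices to check equivariance of $\theta_n$ on $T$ and on $A_0$. On $T$ it is the definition of $\chi$. Let $x\in A_0$, and view $\theta_n(x)=\sigma^{-n}(x)\in B_n$ as a function on $\cY_n$ evaluated at $y_n$. By \ref{sigma_alpha} (ii), $\theta_n(\gamma_{a,b}(x))$ is the value of $\beta_n(\sigma^{-n}(x))$ at $y_n$ and $Z_i=[b_i](\vpi_n)$. By \ref{torsors} this is the value of $\sigma^{-n}(x)$ at $\gamma_{a,b}(y_n)$, that is, $\gamma_{a,b}(\theta_n(x))$. An element $g=\diag(1,g')$ commutes with the $\gamma_{a,0}$, so it preserves each $B_n$ and acts on $W$. There it commutes with $\sigma$, by \ref{witt} (a). Hence $\theta_n(g(x))=g(\theta_n(x))$.

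The $Q_n$ are pairwise non-associate primes of the factorial ring $\bA^+$. So any infinite set of the maps $\theta_n$ is jointly injective. It follows that our endomorphisms satisfy all relations which hold in $P$. Likewise, for $g\in P$ and all $n\geq 1$,
\[\theta_{n+1}\vp g=\theta_ng=g\theta_n=g\theta_{n+1}\vp=\theta_{n+1}g\vp\;,\]
so $\vp g=g\vp$. For continuity, note that $\Gamma_m$ acts trivially on $\bA^+/(\pi,T)^m$, and that $\GL_d(\cO)$ acts on $A_0/\pi^m$ with open stabilizers.

(iii) By (i), $\theta_n$ identifies $A_n/\pi$ with $k_0[[T]]/(T^{(q-1)q^{n-1}})$. Moreover $\theta_{n+1}(x)^q\equiv\theta_{n+1}(\vp(x))=\theta_n(x)$ modulo $\pi$. So the $q$-power maps become the natural projections. \qed

The limit in (iii) is unchanged if $\pi$ is replaced by $\vpi_1$, so it is the ring of integers $\cO_E$ of Scholl's field of norms for the tower in \ref{sdr}. Since $g(T)/T$ is a unit for $g\in P$, and $\vp(T)\equiv T^q$ modulo $\pi$, both actions extend to $\bA$. This proves Theorem \ref{result1} (i) and (ii).

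\subsection{$(\vp,\Gamma)$-modules}

\begin{para}\label{tilt} By \ref{lift} (iii), the completion $\widehat K_\infty$ is a perfectoid field. Its tilt $\tE$ contains $E$. Projection to the component $n=1$ identifies $\cO_{\tE}/T^{q-1}$ with $\bigcup_nA_n/\pi$, and it maps $\cO_E^{1/q^m}$ onto $A_{m+1}/\pi$. So $\tE$ is the completion of $E^\perf$. By tilting \cite[Thm.~3.7]{Scholze}, the action of $H$ on $C^\flat$ identifies $H$ with the absolute Galois group of $\tE$, and hence with that of $E$.

By \ref{witt} (b) we have inclusions $\bA\subseteq\tA=W_\cO(\tE)\subseteq W_\cO(C^\flat)$, compatible with $\vp$ and $G'$. Let $\bA^\nr\subseteq W_\cO(C^\flat)$ be the completed maximal unramified extension of $\bA$. It is stable under $\vp$ and $G'$. We give $\bA$ the weak topology, for which the sets $\pi^m\bA+T^m\bA^+$ are a basis of neighborhoods of zero. It is induced by the weak topology of $W_\cO(C^\flat)$.

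An {\it \'etale $(\vp,\Gamma)$-module} is a finitely generated $\bA$-module $D$ with a semilinear map $\vp$ whose linearization is bijective, and with a continuous semilinear action of $\Gamma$ commuting with $\vp$. The definition for $P$ is the same.
\end{para}

{\it Proof of Corollary \ref{result2}.} By Fontaine's theorem (\cite[A.1.2]{Fontaine}, cf.\ \cite[\S1]{KR} for coefficients in $\cO$), the functors
\[V\mapsto D(V)=(\bA^\nr\otimes_\cO V)^H\;,\qquad D\mapsto(\bA^\nr\otimes_\bA D)^{\vp=1}\]
are inverse equivalences between representations of $H$ and \'etale $\vp$-modules over $\bA$, and $\bA^\nr\otimes_\bA D(V)=\bA^\nr\otimes_\cO V$. Through this identity, extensions of the action on $V$ to $G'$ correspond to semilinear actions of $P=G'/H$ on $D(V)$ which commute with $\vp$. Both $V$ and $D(V)$ are topological subspaces of $W_\cO(C^\flat)\otimes_\cO V$, and $G'$ acts continuously on $W_\cO(C^\flat)$. So one action is continuous if and only if the other is. The same argument applies to $G$ and $\Gamma$. \qed

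\subsection{Uniqueness} In this subsection $F=\Qp$, so that $L[p^n]=\mu_{p^n}$.

\begin{para}\label{kummer_gen} Since $A_0$ is local, Kummer theory gives $B_n=A_0[s_{n,1},\dots,s_{n,d}]$, where the $s_{n,i}$ are units with $\beta_n(s_{n,i})=s_{n,i}\otimes(1+Z_i)$. Put $t_{n,i}=s_{n,i}^{p^n}\in A_0^\times$. Because $B_n/p=k_0^{1/p^n}$, the residues of $t_{n,1},\dots,t_{n,d}$ form a $p$-basis of $k_0$ for each $n\geq 1$.

Let $t_i\in k_0$ be the residue of $t_{1,i}$, which is also that of $\sigma(s_{1,i})$. With $t_0=1+T$, the elements $t_0,\dots,t_d$ form a $p$-basis of $E=k_0(\!(T)\!)$.
\end{para}

\begin{lemma}\label{invariants} For $\gamma\in\Gamma_1$ and $0\le i\le d$ we have $\gamma(t_i)/t_i\in E^p$. Moreover $(E^\perf/E)^{\Gamma_1}=0$.
\end{lemma}

\Pf The first assertion is clear for $i=0$. Let $i\ge1$ and $n\ge2$, and put $s=\theta_n(\sigma(s_{1,i}))$. We have $\alpha_1(\sigma(s_{1,i}))=\sigma(s_{1,i})(1+Z_i)$, so $\Gamma_{n-1}$ multiplies $s$ by elements of $\mu_p$. The group $\Gamma_1$ fixes $\mu_p$ and centralizes $\Gamma_{n-1}/\Gamma_n$. Hence $\gamma(s)/s$ is fixed by $\Gamma_{n-1}$ and lies in $A_{n-1}=\theta_n(\vp(\bA^+))$. Reducing modulo $p$ and letting $n\to\infty$ gives $\gamma(t_i)/t_i\in\cO_E^p$.

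It follows that $E/E^p$ is the direct sum of the $\Gamma_1$-stable subspaces $E^p\,t_0^{m_0}\cdots t_d^{m_d}$, where $0\le m_j<p$ and some $m_i$ is nonzero. Fix such a subspace and such an $i$. Let $\gamma=\gamma_{1+p^2,0}$ if $i=0$. Otherwise let $\gamma=\gamma_{1,b}$, where $b$ is $p^2$ times the $i$-th basis vector. The formula for $\alpha_1$ gives
\[\gamma(t_j)/t_j\equiv1+\delta_{ij}T^{p^2}\pmod{T^{p^3}}\;.\]
As $\gamma$ acts trivially on $\cO_E/T^{p^2}$, we have $\gamma(y^p)/y^p\equiv1$ modulo $T^{p^3-p}$ for $y\in E^\times$. Since $p^3-p>p^2$, every nonzero $x$ in our subspace satisfies $\gamma(x)/x\equiv1+m_iT^{p^2}$ modulo $T^{p^2+1}$. Thus $(E/E^p)^{\Gamma_1}=0$. Finally, $E^\perf/E$ has an exhaustive increasing filtration whose quotients are isomorphic to $E/E^p$. \qed

{\it Proof of Theorem \ref{result1} (iii).} Let $\bA'$ be another lift. By \ref{witt} (b), both $\bA$ and $\bA'$ embed in $W(E^\perf)$, compatibly with $\vp$ and $\Gamma$. We show by induction that $\bA\subseteq\bA'+p^mW(E^\perf)$. This is clear for $m=1$. Assume it for $m$. For $x\in\bA$ choose $x'\in\bA'$ congruent to $x$ modulo $p^m$, and let $\partial(x)$ be the class of $(x-x')/p^m$ in $E^\perf/E$. As $x'$ is unique modulo $p^m\bA'$, this class is well defined.

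The map $\partial$ is a $\Gamma$-equivariant derivation and kills $p\bA$. So it induces an equivariant $E$-linear map $\Omega_E\to E^\perf/E$. By \ref{invariants}, the basis $dt_i/t_i$ of $\Omega_E$ is fixed by $\Gamma_1$ and must be sent to zero. Thus $\partial=0$, which is the assertion for $m+1$. In the limit $\bA\subseteq\bA'$. The two complete rings have the same uniformizer and residue field, so they are equal. \qed

\section{The Lubin-Tate tower is not a Kummer tower}
\setcounter{subsection}{1}\setcounter{para}{0}

Theorem \ref{result3} (i) follows from \ref{structure} and \ref{kummer_gen}. For part (ii), write $\widehat U=\varprojlim_nU/U^{p^n}$ if $U$ is a multiplicative abelian group. Let $k^s\supseteq k_0$ be a separable closure of $k'_0$.

Suppose first that $F=\Qp$. The quotient $s_{n+1,i}^p/s_{n,i}$ is invariant under the coaction, so it lies in $A_0^\times$. Hence the sequence $(t_{n,i})_n$ defines an element $\bq_i\in\widehat{A_0^\times}$. These are the Serre-Tate parameters of $X$. By \ref{torsors}, the class of $\bq_i$ in $\widehat{K_0^\times}=H^1(G,\Zp(1))$ is inflated from the cocycle $\gamma_{a,b}\mapsto b_i$, where we use the generator $(1+\vpi_n)_n$ of $\Zp(1)$.

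\begin{lemma}\label{ST} Let $F=\Qp$. The images of $\bq_1,\dots,\bq_d$ in $\widehat{(k^s)^\times}$ are $\Zp$-linearly independent. For $z\in\Z_p^\times$, the element $g=\diag(1,z,\dots,z)$ sends $\bq_i$ to $\bq_i^{z^h}$.
\end{lemma}

\Pf The residues of $t_{n,1},\dots,t_{n,d}$ form a $p$-basis of $k^s$. So if $\prod_it_{n,i}^{c_i}$ is a $p$-th power in $k^s$, all $c_i$ are divisible by $p$. Since $p$-th roots in $k^s$ are unique, it follows that the product is a $p^n$-th power only if all $c_i$ are divisible by $p^n$. This proves independence.

We have $g^{-1}\gamma_{a,b}\,g=\gamma_{a,zb}$, and $g$ acts on $\Zp(1)$ by $\chi(g)=z^d$. So $g$ multiplies our cocycle by $z^{d+1}$. (For $h=2$ this computation is in \cite[\S4.2]{CS}.) \qed

{\it Proof of Theorem \ref{result3} (ii).} Now let $F$ be arbitrary. Write $M=M_0K_\infty$, where $M_0$ is finite over $K_0$ and contains $t$. After enlarging $M_0$ we have $\Gal(M|M_0)=\Gamma_m$ for some $m\ge1$. By local class field theory $\mu_{p^\infty}\subseteq K_\infty$, and $\gamma_{a,b}$ acts on $\Zp(1)$ by the norm $\Nm(a)$ from $F$ to $\Qp$.

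{\it Step 1.} The Kummer class of $t$ vanishes over $M$, so it lies in $H^1(\Gamma_m,\Zp(1))$. With $U=\{\gamma_{1,b}\}\cap\Gamma_m$ we have the exact sequence
\[0\to H^1(\Gamma_m/U,\Zp(1))\to H^1(\Gamma_m,\Zp(1))\to\Hom_{\Gamma_m}(U,\Zp(1))\;.\]
Let $a=1+p^m$. The first group is killed by $\Nm(a)-1\neq0$, as $\Gamma_m/U$ is abelian. If $F\ne\Qp$ the last group is zero, because $\gamma_{a,0}$ acts on $U$ by $a\neq\Nm(a)$. If $F=\Qp$, the $\bq_i$ span a $\Zp$-submodule of finite index in it. So for some integer $N\ge1$ we have
\[t^N=\textstyle\prod_i\bq_i^{c_i}\quad\text{in }\widehat{M_0^\times}\;,\qquad c_i\in\Zp\;,\]
where the product is empty if $F\ne\Qp$. Taking valuations shows that $t$ is a unit, and the identity holds in the direct factor $\widehat{\cO_{M_0}^\times}$.

{\it Step 2.} For some $j$, the $p^j$-power map sends the residue field of $M_0$ into $k^s$. Let $x\in k^s$ be the residue of $t^{Np^j}$. Then $x=\prod_i\bq_i^{c_ip^j}$ in $\widehat{(k^s)^\times}$. The stabilizer of $x$ in $\Gal(k^s|k'_0)$ is open. If $F=\Qp$ and $d\geq 1$, its image in $\GL_d(\Zp)$ therefore contains a scalar $z$ with $z^h\ne1$. By \ref{ST} we get $(z^h-1)c_ip^j=0$, so all $c_i$ vanish. In every case, then, $t^N$ is a $p^n$-th power in $M_0$ and $x$ is a $p^n$-th power in $k^s$, for all $n$.

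{\it Step 3.} The roots $x^{1/p^n}$ are both separable and purely inseparable over $k'_0(x)$, so they lie in this field. The integral closure $S$ of $\Fqb[[u_1,\dots,u_d]]$ in $k'_0(x)$ is a normal complete noetherian local ring with residue field $\Fqb$. Every discrete valuation of $k'_0(x)$ vanishes on $x$, so $x$ and its roots are units of $S$. Hence $x\in\bigcap_n(\Fqb+\mathfrak m_S^{p^n})=\Fqb$. Replacing $N$ by a multiple, we may assume that $t^N$ is a principal unit. Its $p^n$-th roots in $M_0$ are then principal units as well. As $M_0$ is discretely valued, $\bigcap_n(1+\mathfrak m_{M_0})^{p^n}=1$. Thus $t^N=1$.

If $M_0K_\infty|M_0$ were a Kummer tower for some finite extension $M_0|K_0$, its generators would be roots of unity and its Galois group would be abelian. For $h\ge2$ no open subgroup of $\Gamma$ is abelian. \qed

\section{Are the $(\vp,\Gamma)$-modules overconvergent?}

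In this section $V$ is a continuous representation of $G$ on a free $\cO$-module of rank $r$. We put $D=D(V)$ and $\tD=\tA\otimes_\bA D=(W_\cO(C^\flat)\otimes_\cO V)^H$.

\subsection{Preliminaries on overconvergence}

\begin{para}\label{Sc} Normalize the valuation $v$ of $C^\flat$ by $v(\bar T)=1$, where $\bar T$ is the residue of $T$. We write $T$ for $\bar T$ except in Teichm\"uller brackets. For $x=\sum_i\pi^i[x_i]\in W_\cO(C^\flat)$ put $v_n(x)=\min_{i\le n}v(x_i)$. Then
\[v_n(x+y)\ge\min(v_n(x),v_n(y))\,,\quad v_n(xy)\ge\min_{i+j=n}(v_i(x)+v_j(y))\,,\quad v_n(\vp(x))=q\,v_n(x)\,.\]
For an integer $c\ge1$, let $S_c$ be the set of $x$ with $v_n(x)\ge-cn$ for all $n$. It is a $\pi$-adically closed subring, stable under $G'$. By the geometric series, every element of $S_c$ which is $1$ modulo $\pi$ is a unit of $S_c$. In particular $T/[\bar T]$ is a unit. With $\xi=\pi/T^c$ we therefore have
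\[S_c\cap\pi^nW_\cO(C^\flat)=\xi^nS_c\;.\]

An element is {\it overconvergent} if it lies in $T^{-b}S_c$ for some $b\ge0$ and $c\geq 1$. These elements form a $\vp$-stable ring. Those which are $0$ or $1$ modulo $\pi$ lie in $S_c$ for all large $c$. Hence an overconvergent matrix which is invertible modulo $\pi$ has an overconvergent inverse.
\end{para}

\begin{dfn}\label{def_oc} A basis of an \'etale $\vp$-module is {\it overconvergent} if the matrix of $\vp$ in this basis is overconvergent. We call $V$ {\it overconvergent} if $D$ has such a basis.
\end{dfn}

\begin{lemma}\label{phi_eq} If a vector $x$ over $W_\cO(C^\flat)$ satisfies $\vp(x)=Qx$, where the matrix $Q$ has entries in $T^{-b}S_c$, then $x$ has entries in $T^{-b}S_c$. Consequently any two overconvergent bases of $W_\cO(C^\flat)\otimes_\cO V$ differ by an overconvergent matrix.
\end{lemma}

\Pf Suppose $v_j(x)\ge-b-cj$ for $j<n$. Then $q\,v_n(x)\ge\min(v_n(x)-b,\,-2b-cn)$, and in either case $v_n(x)\ge-b-cn$. If two bases have Frobenius matrices $\Phi$ and $\Phi'$, the matrix $U$ relating them satisfies the linear equation $\vp(U)=\Phi^{-1}U\Phi'$. \qed

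In particular, every $\gamma\in\Gamma$ has an overconvergent matrix in an overconvergent basis. Also, a basis is overconvergent if and only if its coordinates in a basis of $V$ are overconvergent.

\begin{para}{\it The rings $\bA_i$.} Let $K^\pf=W[1/\pi]\subseteq\widehat K_\infty$. This field is complete and discretely valued, and its residue field $\kappa$ is perfect. Its absolute Galois group is the inverse image of $\{\gamma_{a,0}\}\simeq\cO^\times$ in $G$. The height-one tower $\bigcup_nK^\pf(\vpi_n)$ is dense in $\widehat K_\infty$.

Let $\bA_0^+=W[[T]]\subseteq W_\cO(\cO_{\tE})$, and let $\bA_0\subseteq\tA$ be the $\pi$-adic completion of $\bA_0^+[1/T]$. It contains $\bA$, by the functoriality in \ref{witt} (b). It is the usual coefficient ring of the height-one tower \cite{Fontaine,KR}. Its residue field $\kappa(\!(T)\!)$ lies between $E$ and $\tE$ and also has absolute Galois group $H$. So $\bA_0\otimes_\bA D$ is the usual $(\vp,\cO^\times)$-module of $V$ over $K^\pf$.

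For $1\le i\le d$ let $\gamma_i=\gamma_{1,b}$, where $b$ is the $i$-th basis vector of $\cO^d$. Put $\bA_i^+=\gamma_i^{-1}(\bA_0^+)$ and $\bA_i=\gamma_i^{-1}(\bA_0)$. For $0\le i\le d$ let $E_i\subseteq\tE$ be the residue field of $\bA_i$. Note that $\gamma_i(T)=T$ and $\bA\subseteq\bA_i$.
\end{para}

\begin{lemma}\label{digits} Let $R$ be $\bA$ or one of the $\bA_i$. Every $x\in R\cap(S_c+\pi^nW_\cO(C^\flat))$ lies in $\sum_{m<n}R^+\xi^m+\pi^nR$. Every $x\in R\cap S_c$ is of the form $\sum_{m\ge0}a_m\xi^m$ with $a_m\in R^+$.
\end{lemma}

\Pf Let $n\geq 1$. The residue of $x$ is integral, so it is the residue of some $a_0\in R^+$. Then $(x-a_0)/\xi$ lies in $R\cap(S_c+\pi^{n-1}W_\cO(C^\flat))$, and it lies in $S_c$ if $x$ does. Now iterate. \qed

So the overconvergent elements of $\bA$ are the Laurent series over $A_0$ which converge on some annulus $\rho\le|T|<1$, as in the classical definition.

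\subsection{Reduction to height one}

\begin{lemma}\label{intersection} For every $j\in\Z$ we have $\bigcap_{i=0}^d(E_i+T^j\cO_{\tE})=E+T^j\cO_{\tE}$.
\end{lemma}

\Pf Let $x$ lie in the left side. We may assume $x=\sum_lx_lT^l\in E_0=\kappa(\!(T)\!)$. Suppose that $x_l\notin k_0$ for some $l<j$, and take the least such $l$. Subtract the lower terms, which lie in $E$, and divide by $T^l$. For $y=x_l$ we find
\[\gamma_i(y)\in\kappa+T\cO_{\tE}\qquad(1\le i\le d)\;.\]
Choose $n$ with $w=y^{q^n}\in k_0$. Then $\gamma_i(w)\in\kappa+T^{q^n}\cO_{\tE}$. On the other hand $\gamma_i(w)=\alpha(w)(0,\dots,T,\dots,0)$ is a power series with constant term $w$. So it is congruent to $w$ modulo $T^{q^n}$. By \ref{sigma_alpha} (ii), this means that $y\in B_n/\pi$ is invariant under the $i$-th factor of $L[\pi^n]^d$. As this holds for all $i$, and $\cY_n$ is a torsor, we get $y\in k_0$. This is a contradiction. \qed

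\begin{thm}\label{reduction} $V$ is overconvergent if and only if $\bA_0\otimes_\bA D$ has an overconvergent basis.
\end{thm}

\Pf Necessity is clear. Let $\be^{(0)}$ be an overconvergent basis of $\bA_0\otimes D$. Then $\be^{(i)}=\gamma_i^{-1}(\be^{(0)})$ is an overconvergent basis of $\bA_i\otimes D\subseteq\tD$. Fix a basis $\bar\be$ of $D/\pi D$. After multiplying each $\be^{(i)}$ by a matrix over $\bA_i^+[1/T]$, we may assume that all $\be^{(i)}$ reduce to $\bar\be$. The matrices relating these bases are $1$ modulo $\pi$, and they are overconvergent by \ref{phi_eq}. So for large $c$ all $\be^{(i)}$ span the same module $M$ over $S_c\cap\tA$. Its image $\bar M$ modulo $\pi$ is the $\cO_{\tE}$-span of $\bar\be$.

We claim that each vector of $\bar\be$ lifts to $D\cap M$. Suppose we have a lift $x\in D\cap(M+\pi^n\tD)$. For $n=1$ any lift to $D$ will do. Applying \ref{digits} to the coordinates of $x$ in $\be^{(i)}$, we can write
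\[x=m_i+\pi^nx_i\;,\qquad m_i\in M,\quad x_i\in\bA_i\otimes D\qquad(0\le i\le d)\;.\]
Then $\pi^n(x_0-x_i)\in M\cap\pi^n\tD=\xi^nM$, so $\bar x_0-\bar x_i\in T^{-cn}\bar M$. The coordinates of $\bar x_i$ in $\bar\be$ lie in $E_i$. By \ref{intersection} there is $y\in D$ with $\bar x_0-\bar y\in T^{-cn}\bar M$. It follows that
\[x-\pi^ny\in D\cap(M+\pi^{n+1}\tD)\;.\]
These corrections converge $\pi$-adically in $D$, and $M$ is closed. This proves the claim.

The lifts form a basis of $D$. It differs from $\be^{(0)}$ by a matrix over $S_c$ which is $1$ modulo $\pi$, so it is overconvergent. \qed

The theorem of Cherbonnier and Colmez \cite{CC} holds for every complete discretely valued field of mixed characteristic with perfect residue field. It says that the cyclotomic $(\vp,\Gamma)$-module of any representation on a free $\Zp$-module of finite rank has an overconvergent basis. If $F=\Qp$, then $\bA_0\otimes_\bA D$ is the cyclotomic $(\vp,\Gamma)$-module of $V$ over $K^\pf$. So \ref{reduction} proves Theorem \ref{result4} (i).

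\subsection{$F$-analytic representations}\label{sec_analytic}

From now on $F\ne\Qp$. By \ref{reduction}, Theorem \ref{result4} (ii) follows from Berger's theorem \cite[Thm.~10.1]{Berger16} for the base field $K^\pf$. That theorem is stated only for finite residue fields, so we carry out its proof in our situation. The group acting in this subsection is $\cO^\times=\{\gamma_{a,0}\}$.

\begin{para}\label{berger_facts} For a closed interval $I\subset(|\pi|,1)$, let $\tB^I$ be the completion of $W_\cO(\cO_{\tE})[1/\pi,1/[\bar T]]$ for the norms $|\sum\pi^n[x_n]|_\rho=\sup_n|\pi|^n\rho^{v(x_n)}$, $\rho\in I$. Define $\tB^I_C$ in the same way from $C^\flat$. The ring $\tB^I$ contains the ring $\bB^I$ of analytic functions over $K^\pf$ on the annulus $|T|\in I$, and $\vp(\tB^I)=\tB^{I^{1/q}}$. Let $\cR\subseteq\widetilde\cR$ be the corresponding Robba rings.

Put $\rho_k=|\vpi_k|$ and $\ell=\log_L(T)$. Then $\gamma_{a,0}(\ell)=a\ell$. Up to a unit of $\bB^I$, the element $\ell$ is the product of the $Q_k$ with $\rho_k\in I$. Hence $\tB^I/\ell$ and $\tB^I_C/\ell$ are products of copies of $\widehat K_\infty$ and of $C$, respectively, indexed by these $k$.

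Let $F'\subseteq C$ be the Galois closure of $F$ over $\Qp$. On the locally analytic vectors of an $F'$-Banach representation we have $\log\gamma_{a,0}=\sum_\tau\tau(\log a)\nabla_\tau$, with commuting operators $\nabla_\tau$ indexed by the embeddings $\tau:F\to F'$. Such a vector is {\it $F$-analytic} if it is killed by all $\nabla_\tau$ with $\tau\neq\id$. For representations over $F$ we first extend scalars. We need three facts.

(a) Let $I=[\rho_l,\rho_k]$ with $k\ge l\gg0$. The $F$-analytic vectors are dense in $\tB^I$, and each of them lies in $\vp^{-m}(\bB^{I^{1/q^m}})$ for some $m$.

(b) $\nabla_\id$ kills the locally analytic vectors of $\widehat K_\infty$.

(c) Let $N$ be a $\vp$-module over $\cR$ with $\widetilde\cR\otimes_\cR N=\bigoplus_j\widetilde\cR\, \be_j$ for an overconvergent basis $\be$ of $\tD$. Then $N$ has a basis whose Frobenius matrix is an overconvergent element of $\GL_r(\bA_0)$. Up to a power of $\pi$, this basis has overconvergent coordinates in $\be$, lying in $\tA$.

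Fact (c) is \cite[Thm.~6.3.3]{Kedlaya}, applied to $\cR$ and to $\widetilde\cR$. With the base field $F$ in place of $K^\pf$, facts (a) and (b) are \cite[Thm.~4.4, Prop.~2.10]{Berger16}. There the $F$-analytic vectors are shown to be exactly the union over $m$, which is dense because $[\bar T]=\lim_m\vp^{-m}(T)^{q^m}$.

Our rings $\tB^I$, $\bB^I$ and $\widehat K_\infty$ are obtained from Berger's by applying $K^\pf\widehat\otimes_F-$, with trivial action on $K^\pf$. Expanding in an orthonormal basis of $K^\pf$ over $F$ gives (b). It also gives (a), provided that over $F$ the integer $m$ depends only on the open subgroup on which the vector is analytic. This follows from Baire's theorem, since the $F$-analytic vectors for a fixed subgroup form a Banach space.
\end{para}

{\it Proof of Theorem \ref{result4} (ii).} Let $V$ be $F$-analytic.

{\it Step 1: a locally analytic basis.} View $V$ as a $\Zp$-representation over $K^\pf$. By \cite{CC}, its cyclotomic $(\vp,\Gamma)$-module has an overconvergent basis. The vectors of this basis are fixed by $H$, and they are locally analytic on every closed annulus near the boundary \cite[\S5.1]{Berger02}. Their images generate the quotient $W_\cO(C^\flat)\otimes_\cO V$ of $W(C^\flat)\otimes_\Zp V$. So they contain a basis $\be$ of $\tD$, which is overconvergent.

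Let $I=[\rho_l,\rho_{l+1}]$ with $l$ large, and let $\tD^I$ be the $\tB^I$-span of $\be$. Then $\be$ consists of locally analytic vectors of $\tD^I$, and it is a basis of $\tB^I_C\otimes_\cO V$. Put $M=F'\otimes_F\tD^I$.

{\it Step 2: dividing $\nabla_\tau$.} Let $\tau\neq\id$. Extend $\tau$ to an automorphism of $F'$, and choose $n\geq 0$ such that it induces the $p^n$-power map on $\Fq$. Together with the $p^n$-Frobenius of $W(C^\flat)$, it defines a $\tau$-semilinear equivariant isomorphism
\[w:F'\otimes_F\tB^{I^{p^n}}\to F'\otimes_F\tB^I\;,\]
and likewise for $\tB_C$. We have $w\circ\nabla_\id=\nabla_\tau\circ w$. The element $\ell_\tau=w(\ell)$ satisfies $\gamma_{a,0}(\ell_\tau)=\tau(a)\ell_\tau$.

Through $w^{-1}$, the ring $(F'\otimes_F\tB_C^I)/\ell_\tau$ is a product of copies of $C$. On each of them $F$ acts through $j\circ\tau^{-1}$ for some $j\in\Gal(F'|F)$, and this embedding is not the identity. As $V$ is $F$-analytic, its tensor product with this ring has an invariant basis. Taking $H$-invariants, we find that $M/\ell_\tau M$ has an invariant basis over $(F'\otimes_F\tB^I)/\ell_\tau$. By (b), $\nabla_\tau$ therefore kills the locally analytic vectors of $M/\ell_\tau M$.

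Multiplication by $\ell_\tau$ is a closed embedding of $M$ into itself, equivariant up to the analytic character $\tau$. Hence $\partial_\tau=\ell_\tau^{-1}\nabla_\tau$ is a bounded operator on the Banach space of vectors which are analytic on a given small open subgroup. The operators $\partial_\tau$ commute, since $\nabla_{\tau'}\ell_\tau=0$ for $\tau'\neq\tau$.

{\it Step 3: an $F$-analytic basis.} Let $x$ be a vector of $\be$. By (a) there are $F$-analytic $z_\tau\in F'\otimes_F\tB^I$ as close to $\ell_\tau$ as we wish. On a small enough subgroup, the analytic norm of $z_\tau-\ell_\tau$ equals its Banach norm. So the series
\[x'=\sum_{(k_\tau)}\ \prod_{\tau\ne\id}\frac{(z_\tau-\ell_\tau)^{k_\tau}}{k_\tau!}\cdot\Big(\prod_{\tau\neq\id}\partial_\tau^{k_\tau}\Big)(x)\]
converges among the analytic vectors for that subgroup, and $x'$ is as close to $x$ as we wish. The series for $\nabla_\tau(x')$ telescopes to zero for each $\tau\neq\id$. Applying an $F$-linear projection $F'\to F$, we obtain a basis $\be'$ of $\tD^I$ consisting of $F$-analytic vectors.

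{\it Step 4: gluing.} On the circle $J=I\cap I^{1/q}$, the bases $\be'$ and $\vp(\be')$ are related by a matrix $U$. The entries of $U$ and $U^{-1}$ are $F$-analytic, because both bases are. By (a), after replacing $\be'$ by $\vp^m(\be')$ and $l$ by $l+m$, we have $U\in\GL_r(\bB^J)$. The bases $\vp^j(\be')$, $j\ge0$, then glue to a vector bundle on the annulus $\rho_l\le|T|<1$ over $K^\pf$. It is free by Lazard's theorem, cf.\ \cite[\S2.8]{Kedlaya}, and it gives a $\vp$-module $N$ as in (c).

By (c), $\tD[1/\pi]$ has a basis whose Frobenius matrix is an overconvergent element of $\GL_r(\bA_0)$. Base change of \'etale $\vp$-modules from $\bA_0$ to $\tA$ is fully faithful, as both categories describe representations of $H$. So this basis lies in $(\bA_0\otimes D)[1/\pi]$. The overconvergent elements of $\bA_0$ form a discrete valuation ring with completion $\bA_0$. Take the span of our basis over the fraction field of that ring, and intersect it with $\bA_0\otimes D$. The result is a $\vp$-stable lattice, and any basis of it is an overconvergent basis of $\bA_0\otimes D$. Now apply \ref{reduction}. \qed

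\subsection{A representation which is not overconvergent}

Let $\nu:G\to\Zp$ be a Kummer cocycle of the element $p$. Let $V$ have the basis $\varepsilon_1,\varepsilon_2$, where $G$ acts on $\varepsilon_1$ by the cyclotomic character and $g(\varepsilon_2)=\varepsilon_2+\nu(g)\varepsilon_1$. The following proposition is Theorem \ref{result4} (iii).

\begin{prop} If $F\ne\Qp$, then $V$ is not overconvergent.
\end{prop}

\Pf By \ref{result3} (ii), $\nu$ does not vanish on $H$. Suppose that $D$ has an overconvergent basis. By \ref{phi_eq}, its coordinates in $\varepsilon_1,\varepsilon_2$ are overconvergent. The $\varepsilon_2$-coordinates lie in $\bA$, and one of them is a unit. Dividing by it, we find $\varepsilon_2-u\varepsilon_1\in D$ with $u\in\bA^\nr$ overconvergent. Then $\delta(u)-u=\nu(\delta)$ for $\delta\in H$. Hence $f=(\vp-1)u$ lies in $\bA\cap T^{-b}S_c$ for some $b$ and $c$.

Let $g\in G$ lift $\gamma_{a,0}$. Since $\nu(g^{-1}\delta g)=\Nm(a)^{-1}\nu(\delta)$ for $\delta\in H$, the element $w_a=g(u)-\Nm(a)^{-1}u$ lies in $\bA$. It satisfies
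\[(\vp-1)w_a=\gamma_{a,0}(f)-\Nm(a)^{-1}f\;.\tag{$**$}\]
By \ref{phi_eq}, applied to the vector $(w_a,1)$, we have $w_a\in T^{-b}S_c$.

Let $\cL_\rho$ be the Banach algebra of Laurent series over $K_0$ which converge on $|T|=\rho$. Write $x^-$ for the part of a series $x$ with negative exponents, and $\cL_\rho^-$ for the space of these parts. Choose $\rho<1$ with $\rho^{qc}>|\pi|$. By \ref{digits}, $f$ and all $w_a$ lie in $\cL_\rho$ and in $\cL_{\rho^q}$. We have $\vp(T)=T^q(1+\pi T^{1-q})$, so $\vp$ commutes with $x\mapsto x^-$. For $0\ne x\in\cL^-_{\rho^q}$ we get $|\vp(x)|_\rho=|x|_{\rho^q}>|x|_\rho$. Thus $\vp-1:\cL^-_{\rho^q}\to\cL^-_\rho$ is an $F$-linear isometry, and its image $\mathcal J$ is closed.

For $x\in\cO$ tending to zero we have, in $\cL_\rho$,
\[[1+x](T)=T+_L\exp_L(x\log_LT)=T+xT_1+O(x^2)\]
with $T_1$ independent of $x$. Hence $\gamma_{1+x,0}(f)=f+xf_1+O(x^2)$, where $f_1=T_1\,df/dT$. Also $\Nm(1+x)^{-1}=1-\Tr(x)+O(x^2)$. Put $a=1+p^ny$ in $(**)$, take negative parts, divide by $p^n$ and let $n\to\infty$. This gives
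\[yf_1^-+\Tr(y)f^-\in\mathcal J\qquad\text{for all }y\in\cO\;.\]
As $F\ne\Qp$, there is $y\ne0$ of trace zero, so $f_1^-\in\mathcal J$. Taking $y=1$ then gives $f^-\in\mathcal J$.

Elements of $\cL^-_{\rho^q}$ have coefficients tending to zero, so they lie in $\bA[1/\pi]$. Moreover $\vp-1$ is bijective on $T\bA^+$, with inverse $-\sum_{n\geq 0}\vp^n$. Hence there are $s\ge0$ and $u'\in\pi^su+\bA$ with $(\vp-1)u'\in A_0$. Let $g$ lift $\gamma_{1+p,0}$. It fixes $A_0\subseteq\bA$, so $g(u')-u'$ is fixed by $\vp$ and lies in $\cO$. Applying $\delta-1$, we get $\pi^s(\Nm(1+p)^{-1}-1)\nu(\delta)=0$ for all $\delta\in H$. This is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AB} F. Andreatta and O. Brinon. Surconvergence des repr\'esentations $p$-adiques: le cas relatif. {\em Ast\'erisque}, 319:39--116, 2008.

\bibitem{Berger02} L. Berger. Repr\'esentations $p$-adiques et \'equations diff\'erentielles. {\em Invent. Math.}, 148:219--284, 2002.

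\bibitem{Berger14} L. Berger. Lifting the field of norms. {\em J. \'Ec. polytech. Math.}, 1:29--38, 2014.

\bibitem{Berger16} L. Berger. Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors. {\em Duke Math. J.}, 165:3567--3595, 2016.

\bibitem{CS} A. Carter and M. Strauch. Lubin-Tate deformation spaces and fields of norms. arXiv:1605.00615.

\bibitem{CC} F. Cherbonnier and P. Colmez. Repr\'esentations $p$-adiques surconvergentes. {\em Invent. Math.}, 133:581--611, 1998.

\bibitem{Drinfeld} V.G. Drinfeld. Elliptic modules. {\em Math. USSR-Sb.}, 23:561--592, 1974.

\bibitem{Fontaine} J.-M. Fontaine. Repr\'esentations $p$-adiques des corps locaux I. In {\em The Grothendieck Festschrift, Vol. II}, pages 249--309. Birkh\"auser, 1990.

\bibitem{FX} L. Fourquaux and B. Xie. Triangulable $\cO_F$-analytic $(\varphi_q,\Gamma)$-modules of rank 2. {\em Algebra Number Theory}, 7:2545--2592, 2013.

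\bibitem{Gouvea} F.Q. Gouv\^ea. {\em Arithmetic of $p$-adic modular forms}. Lecture Notes in Math. 1304. Springer, 1988.

\bibitem{Howe} S. Howe. A unipotent circle action on $p$-adic modular forms. {\em Trans. Amer. Math. Soc. Ser. B}, 7:186--226, 2020.

\bibitem{Katz} N. Katz. Serre-Tate local moduli. In {\em Surfaces alg\'ebriques}, Lecture Notes in Math. 868, pages 138--202. Springer, 1981.

\bibitem{Kedlaya} K.S. Kedlaya. Slope filtrations revisited. {\em Doc. Math.}, 10:447--525, 2005.

\bibitem{KL} K.S. Kedlaya and R. Liu. Relative $p$-adic Hodge theory, II: Imperfect period rings. arXiv:1602.06899.

\bibitem{KR} M. Kisin and W. Ren. Galois representations and Lubin-Tate groups. {\em Doc. Math.}, 14:441--461, 2009.

\bibitem{Kohlhaase} J. Kohlhaase. Admissible $\varphi$-modules and $p$-adic unitary representations. {\em Math. Z.}, 270:839--869, 2012.

\bibitem{LZZ} Y. Liu, S. Zhang and W. Zhang. A $p$-adic Waldspurger formula. {\em Duke Math. J.}, 167:743--833, 2018.

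\bibitem{Scholl} A.J. Scholl. Higher fields of norms and $(\phi,\Gamma)$-modules. {\em Doc. Math.}, Extra Vol.:685--709, 2006.

\bibitem{Scholze} P. Scholze. Perfectoid spaces. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:245--313, 2012.

\bibitem{Tate} J. Tate. $p$-divisible groups. In {\em Proc. Conf. Local Fields (Driebergen, 1966)}, pages 158--183. Springer, 1967.

\bibitem{Yuan} Y. Yuan. Non-liftability of the field of norms of the $p$-adic false Tate curve extension. arXiv:2610.35006.

\end{thebibliography}

\end{document}
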